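# The 7-Shaped Phase Is the Ground State of the Dipolar Kagome Ising Antiferromagnet

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the 12-spin crystal proposed by Chioar, Rougemaille and Canals is the ground state of the dipolar kagome Ising antiferromagnet, with the $1/r^3$ interaction summed over the whole plane. Its 24 symmetry-related copies are the only periodic minimizers, and any other periodic configuration pays an energy at least proportional to its number of local defects. This holds for every nearest-neighbor correction $J_0\ge-0.6D$, including the purely dipolar model and the value $J_0=D/2$ used in simulations. The proof bounds the dipolar kernel from below, in reciprocal space, by a short-range kernel that is exact on the Bragg peaks of the crystal. The short-range model is then solved on twelve-spin stars.

## I. Introduction

In frustrated arrays of nanomagnets, nearest-neighbor couplings leave a macroscopic degeneracy, and the dipolar tail decides which order appears. For kagome spin ice, whose moments lie in the plane, the outcome is a $\sqrt3\times\sqrt3$ crystal that can be found by diagonalizing the interaction matrix [1].

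The kagome array with perpendicular moments has been harder to settle. Chioar, Rougemaille and Canals [2] proposed a ground state with a 12-spin cell, the *7-shaped phase*, on the basis of Monte Carlo runs that froze before reaching it. Hamp, Moessner and Castelnovo [3] reached this state in equilibrated simulations of up to 300 spins, and noted that one of its sublattices is fully polarized. A mean-field study gave further support [4].

The closest exact result is due to Colbois *et al.* [5], who used Kanamori's inequalities [6] to obtain the ground-state energies of the model with couplings up to third neighbors. The 7-shaped phase belongs to their macroscopically degenerate "chevrons" manifold, but it is *not* a ground state when those couplings take their dipolar values. A proof must therefore keep control of the tail.

Here we give such a proof, together with uniqueness and a stability bound. It combines the local inequalities and star-shaped clusters of Refs. [5,6] with Hermite interpolation of absolutely monotone functions, a device from linear-programming energy bounds [7,8].

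Section II states the result and reduces the problem to a short-range one. Section III solves that problem. Consequences and limitations are discussed in Section IV.

## II. The Model and a Short-Range Minorant

### A. The model and the result

Let $\Lambda$ be the triangular lattice generated by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$. The kagome sites form $\Lambda\setminus2\Lambda$, and $2\Lambda$ is the set of hexagon centers, where we put $\sigma=0$. In units where $D=1$,
$$
H=J_0\sum_{\langle uv\rangle}\sigma_u\sigma_v+\sum_{u<v}\frac{\sigma_u\sigma_v}{|u-v|^3},\qquad\sigma_u=\pm1 .
$$
For a periodic configuration, $H$ denotes the energy of one period containing $N$ spins, with no cutoff. All counts below are per period.

The 7-shaped phase has $\sigma=+1$ on
$$
(1,0)+2\Lambda\quad\text{and on}\quad(\tfrac12,\tfrac{\sqrt3}2)+\mathbb Z(4,0)+\mathbb Z(2,\sqrt3),
$$
and $\sigma=-1$ on the other kagome sites.

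A *star* consists of the spins $s_0,\dots,s_5$ of a hexagon, in counterclockwise order, and the tips $\eta_0,\dots,\eta_5$ of its six triangular faces $(s_{j-1},s_j,\eta_j)$. It is of *type I* if, up to rotation, reflection and spin reversal,
$$
s=(+,+,-,+,-,-),\qquad\eta=(+,-,-,+,-,+).\tag{1}
$$
There are 24 such stars. Every other star is called a *defect*.

In the 7-shaped phase, the star at the origin has the hexagon (1) and $\eta=(-,-,+,-,+,+)$, which is of type I. The inversion about $(\frac12,\frac{\sqrt3}2)$ and the glide $(v_1,v_2)\mapsto(v_1+2,-v_2)$ preserve the phase and relate the four stars of its cell. The phase therefore has no defects, and it has at least 24 distinct copies.

**Theorem.** *Let $J_0\ge-0.6$. Every periodic configuration with $N_{\rm def}$ defects satisfies*
$$
H\ge Ne_7+10^{-3}N_{\rm def},\tag{2}
$$
*where $e_7=-0.67812\ldots-\frac23J_0$ is the energy per spin of the 7-shaped phase. There are exactly 24 configurations without defects, all copies of that phase.*

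### B. Positivity of the dipolar kernel

For a kernel $F(k)=\sum_{v\in\Lambda}F_ve^{ik\cdot v}$, put
$$
H_F=\frac12\sum_{u\in\text{period}}\sum_vF_v\,\sigma_u\sigma_{u+v}.
$$
By Parseval's identity, $H_F$ is $N/2$ times the average of $F$ weighted by the normalized structure factor. Hence $F\ge0$ implies $H_F\ge0$. The dipolar kernel is $\Phi(k)=\sum_{v\ne0}|v|^{-3}e^{ik\cdot v}$.

Let $S_n=\sum_{|v|^2=n}e^{ik\cdot v}$, and define
$$
x=1+\frac{S_1}2,\qquad p=\frac{2+S_4}8,\qquad r=1-p,\qquad X=x(x-1),
$$
$$
y=r+\frac32x+\frac12x^2=\frac{14+6S_1+S_3}4 .
$$
Then $-\frac12\le x\le4$ and $-\frac18\le p\le1$. With $Y=\cos(\sqrt3k_2/2)$,
$$
x=1+\cos k_1+2Y\cos\frac{k_1}2,\qquad p=\frac12\cos k_1\,(\cos k_1+2Y^2-1).\tag{3}
$$

The 7-shaped phase has zero magnetization. Its Bragg peaks lie among the nonzero points $(\frac{\pi j}2,\frac{\pi(2l-j)}{\sqrt3})$ and $(\pi j,\frac{\pi(2l+j)}{\sqrt3})$ of the Brillouin zone of $\Lambda$, with $j,l$ integers. By (3), all of these satisfy
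$$
(x,p)\in\{(0,1),\,(0,0),\,(1,0)\}.\tag{4}
$$

**Lemma 1.** *For $k\neq0$ in the Brillouin zone, $\Phi$ is the sum of a power series $\tilde\Phi(x,y)$ whose nonconstant coefficients are nonnegative. The series converges for $|x|<4$, $|y|<14$.*

*Proof.* Let $z=\sum_{j=1}^3e^{ik\cdot w_j}$, where the $w_j$ join the center of a unit triangle to its vertices. Then $|z|^2=2x+1$ and $z^3+\bar z^3=4y-2$. Differentiating in $k$ gives the standard deltoid identities [9]
$$
\Delta z=-\frac z3,\qquad\nabla z\cdot\nabla z=\bar z-\frac{z^2}3,\qquad\nabla z\cdot\nabla\bar z=\frac{9-|z|^2}6 .
$$
In our variables they become
$$
\begin{aligned}
\Delta x&=1-x,\qquad\qquad\Delta y=\tfrac92+6x-3y,\\
|\nabla x|^2&=y+\tfrac12x-x^2,\\
\nabla x\cdot\nabla y&=\tfrac{15}4x+\tfrac32y+3x^2-\tfrac32xy,\\
|\nabla y|^2&=\tfrac{45}8x+\tfrac{21}4y+9x^2+\tfrac92xy+\tfrac32x^3-3y^2 .
\end{aligned}\tag{5}
$$
The functions $x$ and $y$ are algebraically independent. By (5), $\Delta$ does not raise the weighted degree $2i+3j$ of $x^iy^j$, and each negative term in (5) contributes only a multiple of $x^iy^j$ itself. On polynomials of bounded weighted degree, $\Delta$ is thus a finite matrix with nonnegative off-diagonal entries. Consequently $e^{\tau\Delta}$ preserves nonnegativity of coefficients for $\tau\ge0$.

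Let $\delta_n$ be $x^{2n}$ divided by its Brillouin-zone average. Since $|x|$ is maximal only at $k=0$, the Fourier coefficients $\delta_{n,v}$ are bounded by 1 and tend to 1. Therefore
$$
\Phi_n=\sum_{v\ne0}\frac{\delta_{n,v}}{|v|^3}e^{ik\cdot v}=\frac2{\sqrt\pi}\int_0^\infty\!\sqrt\tau\,(e^{\tau\Delta}\delta_n-1)\,d\tau
$$
converges uniformly to $\Phi$. Each $\Phi_n$ is a polynomial in $x,y$ with nonnegative nonconstant coefficients.

The values $(x,y)=(4,14)$ and $(0,0)$ are attained at $k=0$ and $k=(0,2\pi/\sqrt3)$. The nonconstant coefficients, weighted by $4^i14^j$, therefore sum to at most $2\Phi(0)$. Take a subsequence along which all coefficients converge. Since $|x|<4$ and $|y|<14$ for $k\ne0$, dominated convergence finishes the proof. ∎

Substituting $y=r+\frac32x+\frac12x^2$ gives
$$
\Phi(x,r)=\sum_{i,j}c_{ij}x^ir^j,\qquad c_{ij}\ge0\ \text{ for }(i,j)\ne(0,0).\tag{6}
$$
This converges absolutely when $|x|<4$ and $|r|+\frac32|x|+\frac12x^2<14$, which covers every $k\neq0$.

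Equation (5) also gives $|\nabla x|^2=r+2x-x^2/2$ and $|\nabla r|^2=3rp+x^2(r-x+x^2/4)$. Both are nonnegative, so
$$
r\ge2|x|\ \text{ if }x<0,\qquad|p|\le x^2\ \text{ if }p<0.\tag{7}
$$

### C. The constants

Define
$$
a(r)=\Phi(0,r),\quad b(r)=\Phi_x(0,r),\quad\phi(x)=\Phi(x,1),\quad\chi(x)=\Phi_r(x,1).
$$
Poisson summation along the rows of $\Lambda$ yields $\Phi=R_0(k_1)+2\sum_{m\ge1}R_m(k_1)T_m(Y)$. Here $T_m$ is the Chebyshev polynomial, $R_0(k)=2\sum_{n\ge1}n^{-3}\cos nk$, and
$$
R_m(k)=\frac4{\sqrt3\,m}\sum_{l\in\mathbb Z}(-1)^{lm}|k+2\pi l|\,K_1\!\Big(\tfrac{\sqrt3}2m|k+2\pi l|\Big).
$$
By (3) and the chain rule, our four functions are determined on two straight lines.

- On $k_1=\pi$ we have $x=0$ and $r=Y^2$, so $\Phi=a(r)$ and $\partial_{k_1}\Phi=-Yb(r)$.
- On $k_1=\pi/2$ we have $r=1$ and $x=1+\sqrt2Y$, so $\Phi=\phi(x)$ and $-2\partial_{k_1}\Phi=(x+1)\phi'(x)+x(2-x)\chi(x)$.

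On these lines every Bessel argument has the form $nz_0$, with $z_0=\pi\sqrt3/4$. Since $e^zK_\nu(z)$ decreases, $K_{0,1}(nz_0)<0.35\,(0.26)^{n-1}$, and terms with $n>20$ contribute less than $10^{-7}$ to the quantities below. Summing the series gives, to within $10^{-6}$:

| | $x=0$ | $x=1$ |
|---|---|---|
| $\phi$ | $-1.7670344$ | $-0.4266860$ |
| $\phi'$ | $1.2021259$ | $1.5015442$ |
| $\chi$ | $0.0724248$ | $0.0884440$ |
| $\chi'$ | $0.0125263$ | $0.0205318$ |

We also find $\phi''(0)=0.2383005$ and $a(0)=-1.8390293$. The identities $a(1)=\phi(0)$, $b(1)=\phi'(0)$ and $a'(1)=\chi(0)$ provide cross-checks between the two lines. The entry $\chi'(0)$ is computed as $b'(1)$.

With square brackets denoting divided differences, the same series give
$$
b_-=b[0,1,1]=1.68\times10^{-4},\qquad b_+=b[1,1,1]<1.8\times10^{-4}.
$$
The remaining constants follow from the values above. In the sums, $\ell=i-2\ge0$.
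$$
\begin{aligned}
f&=\phi[0,0,1]=\textstyle\sum c_{ij}=0.138222, & f_2&=\chi[0,0,1]=\textstyle\sum jc_{ij}=0.003493,\\
f_1&=\phi[0,0,1,1]=\textstyle\sum\ell c_{ij}=0.022973, & d&=\chi[0,0,1,1]=\textstyle\sum\ell jc_{ij}=0.001020,\\
g&=\phi[0,0,0,1,1]=\textstyle\sum(\ell-1)_+c_{ij}=0.003901,\quad & \alpha&=a[0,1,1]=0.000430 .
\end{aligned}
$$
All symbols stand for exact values. The decimals are used only to verify inequalities.

### D. The minorant

Put $\kappa=5\times10^{-5}$, $W=p(1-x)^2-p^2$ and $\Psi=P-\kappa W$, where
$$
P=a(1)-p\,a[0,1]-\alpha pr+x\big(b(1)-pb'(1)\big)+x^2\big(f+(x-1)f_1-pf_2\big).
$$

**Lemma 2.** *$\Phi\ge\Psi$ for all $k$, with equality at the points (4).*

*Proof.* Equality follows by substitution. By continuity we may assume $k\ne0$. Write
$$
x^\ell=1+\ell(x-1)+(x-1)^2G_\ell,\qquad G_\ell=\sum_{l=0}^{\ell-2}(\ell-1-l)x^l .
$$
Then $G_\ell\ge(\ell-1)_+$ for $x\ge0$, and $G_\ell\ge\frac12(\ell-1)_+$ for $-\frac12\le x<0$.

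We will twice use the inequality
$$
(g-d)X^2-d|p|\,|x-1|\,x^2+(b_-x-\kappa)p^2\ge0\qquad(\tfrac12\le x\le1.37).\tag{8}
$$
It follows by completing the square. Indeed $d^2/[4(g-d)]<9.3\times10^{-5}$, and the concave function $b_-x-\kappa-9.3\times10^{-5}x^2$ is positive at both endpoints.

*Case $p\ge0$.* Newton's interpolation formula for $a$ and $b$ gives
$$
\Phi-P=rp^2a[0,1,1,r]+xp^2b[1,1,r]+x^2\sum_{i\ge2,\,j}c_{ij}\big(x^\ell r^j-1-\ell(x-1)+jp\big).
$$
The first term is nonnegative, and $b_-\le b[1,1,r]\le b_+$. The last bracket equals
$$
(r^j-1+jp)-\ell(x-1)(1-r^j)+(x-1)^2G_\ell r^j,
$$
where $0\le1-r^j\le jp\le j$. The last sum, including its factor $x^2$, is therefore nonnegative for $x\le1$. For $x\geq1$ it is at least $(g-d)X^2-dp(x-1)x^2$. We now add $\kappa W$.

- For $x<0$, (7) gives $\kappa W=\kappa p(r+2|x|+x^2)\ge4\kappa p|x|\ge b_+|x|p^2$.
- For $0\le x\le1$, since $b_-\ge3\kappa$, we have $b_-xp^2+\kappa W\ge\kappa p[(1-x)^2-p(1-3x)]\ge0$.
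- For $x\ge1$, we have $b_-xp^2+\kappa W\ge(b_-x-\kappa)p^2\ge0$. Use (8) for $x\le1.37$, and $(g-d)(x-1)\ge d$ for larger $x$.

*Case $p<0$.* For some $r'\in[1,r]$, Taylor's formula reads $\Phi=\phi(x)+|p|\chi(x)+\frac12p^2\Phi_{rr}(x,r')$. Apply the bounds on $G_\ell$ to $\phi$ and $\chi$, and use $W\ge-X^2-p^2$, which follows from (7). This gives
$$
\Phi-\Psi\ge(\theta g-\kappa)X^2-d|p|x^2(1-x)_++\big(\tfrac12\Phi_{rr}-\alpha-\kappa\big)p^2,\tag{9}
$$
with $\theta=1$ for $x\ge0$ and $\theta=\frac12$ for $x<0$.

For $x\ge0$, (6) gives $\frac12\Phi_{rr}\ge\alpha+b_-x$. The right side of (9) is then nonnegative for $x\ge1$, and also for $\frac12\le x\le1$ by (8). For $0\le x\le\frac12$, the bounds $|p|\le\frac18$ and $p^2\le x^2/8$ show that it is at least $(g-\frac32\kappa-\frac14d)X^2\ge0$.

For $x<0$, (7) places $y'=r'+\frac32x+\frac12x^2$ in $[0,1]$. Lemma 1 then gives
$$
|\Phi_{rr}(x,r')|\le\tilde\Phi_{yy}(1,1)\le\frac{\tilde\Phi_y(1,3)-\tilde\Phi_y(0,1)}2=\frac{\chi(1)-\chi(0)}2<0.0081 .
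$$
Since $p^2\le X^2/8$, the right side of (9) is at least $(\frac12g-\kappa-\frac18d-\frac18\cdot0.0046)X^2\ge0$. ∎

Thus $H_\Phi\ge H_\Psi$ for every periodic configuration, with equality for the 7-shaped phase.

To return to real space, use $x^2p=(p-\frac34)X+\frac34X+xp$ and
$$
\begin{aligned}
4x^2&=10+6S_1+2S_3+S_4,\\
8x^3&=56+39S_1+18S_3+12S_4+3S_7+S_9,\\
16xp&=4+3S_1+2S_3+2S_4+S_7+S_9 .
\end{aligned}
$$
With $\beta=f_2+\kappa$, the result is
$$
\Psi=\psi_0+\sum_{n=1,3,4,7,9}\psi_nS_n-\beta\big(p-\tfrac34\big)X-(\alpha+\kappa)pr,\tag{10}
$$
$$
\psi_1=0.8803,\quad\psi_3=0.1060,\quad\psi_4=0.0516,\quad\psi_7=0.00762,\quad\psi_9=0.00187 .
$$

## III. Optimality of the 7-Shaped Phase

### A. The energy of a star

Each site $u$ has a bow-tie variable $n_u=1+\sigma_u\sum_{|v-u|=1}\sigma_v$, which is odd and at least $-3$. For a star, define:

- $h=\sum s_j$ and $t=\sum\eta_j$;
- $w=\sum(n_u^2-1)/8$, summed over the six hexagon sites;
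- $\nu_1$, the number of faces with three equal spins;
- $\nu_3$ and $\nu_9$, the numbers of constant triples $(s_j,s_{j+2},s_{j+4})$ and $(\eta_j,\eta_{j+2},\eta_{j+4})$, each between 0 and 2;
- $F_s$ and $F_\eta$, the even numbers of equal adjacent pairs in the cyclic sequences $s$ and $\eta$.

Let $E_n=H_{S_n}$. Split $E_4=E_4^{\parallel}+E_4^{\star}$ into pairs along lattice lines and pairs across hexagons. Counting pairs gives the following identities, with sums over stars and up to fixed multiples of $N$:
$$
E_1=\tfrac43\sum\nu_1=2\sum(F_s-2),\qquad E_3=4\sum\nu_3=2\sum(F_\eta-2),\qquad E_9=4\sum\nu_9,
$$
$$
3E_1+E_3+E_4^\parallel=2\sum w,\qquad E_1+E_3+E_4^\star=\tfrac12\sum h^2,\qquad2E_1+2E_4^\parallel+E_7=\sum ht .
$$
Hence $J_0E_1+\sum\psi_nE_n$ equals a fixed multiple of $N$ plus $\sum\varepsilon$, where
$$
\begin{aligned}
\varepsilon={}&\tfrac43(A-\lambda)\nu_1+4(B-\lambda)\nu_3+4\psi_9\nu_9+2Cw\\
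&+2\lambda(F_s+F_\eta-4)+\big(\tfrac12\psi_4h^2+\psi_7ht\big).
\end{aligned}\tag{11}
$$
The coefficients are
$$
C=\psi_4-2\psi_7=0.0364,\qquad B=\psi_3-C-\psi_4=0.0180,
$$
$$
A=J_0+\psi_1-3C-\psi_4-2\psi_7>0.103 .
$$
The parameter $\lambda$ is free, and we take $\lambda=0.0078$.

Call a star *type II* if it is obtained, up to symmetry, by reversing $\eta_0$ in (1). Call all other defects *rough*.

**Lemma 3.** *Type I stars have $\varepsilon=0$, type II stars have $\varepsilon=4\psi_9>0.0074$, and rough stars have $\varepsilon\ge0.031+0.003w$.*

*Proof.* The first two values follow from (11). Put $\varepsilon'=\varepsilon-0.003w$. The last bracket in (11) is nonnegative, because $h$ is even, $|t|\le6$ and $\psi_4>6\psi_7$. Negative contributions to $\varepsilon'$ thus come only from $F_s=0$ and $F_\eta=0$, each giving $-4\lambda$.

If $\nu_1\ge1$, then $\varepsilon'\ge\frac43(A-\lambda)-8\lambda>0.06$. Assume from now on that $\nu_1=0$, so that $s_{j-1}=s_j$ forces $\eta_j=-s_j$.

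*(i) $F_\eta=0$.* Then $t=0$ and $\nu_9=2$. If $h\ne0$, then $F_s\ge2$ and $\varepsilon'\ge2\psi_4-4\lambda>0.07$. If $h=0$, the hexagon is $+++---$, $++-+--$ or $+-+-+-$, up to symmetry. The first two are incompatible with alternating tips. The third has $\nu_3=2$, so $\varepsilon'\ge8(B-\lambda)-8\lambda+8\psi_9>0.031$.

*(ii) $F_\eta\ge2$ and $F_s=0$.* Then $\nu_3=2$ and $\varepsilon'\ge8(B-\lambda)-4\lambda>0.04$.

*(iii) $F_\eta\ge2$ and $F_s\ge2$.* All terms are nonnegative, and $\varepsilon'\ge4\lambda>0.031$ unless $F_s=F_\eta=2$ and $\nu_3=w=0$. In that case the hexagon is $++-++-$ or $++-+--$, up to symmetry.

For the first hexagon, $F_\eta=2$ implies $|t|\le2$, so $\varepsilon'\ge2\psi_4-4\psi_7>0.07$.

For the second, $\eta_1=-$ and $\eta_5=+$. The reflection $s_j\leftrightarrow s_{5-j}$, combined with spin reversal, preserves the hexagon and reverses $\eta_3$. We may therefore take $\eta_3=+$. Then $w=0$ forces $\eta_2=-$, and $F_\eta=2$ forces $\eta_4=-$. The star is of type I or II. ∎

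### B. How the stars fit together

At the site $s_j$ of a star, define
$$
\mu=s_j(s_{j+3}+\eta_{j-1}+\eta_{j+2}),\qquad\gamma=s_j(s_{j+2}+s_{j-2}),\qquad\xi=1+2n+2\gamma+\mu .
$$
Each site lies on two hexagons, and primes will refer to the second one.

In a star of type I or II, count the nearest neighbors of $s_j$ parallel to it, on its own hexagon and on the other one. Label the site Z, O or E when these counts are $(1,1)$, $(1,0)$ or $(0,1)$. Two adjacent stars must then meet as Z–Z, with $n=1$, or as O–E, with $n=-1$. Reading off from (1), the letters and the values $(\mu,\xi)$ are:

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| type I | Z $(1,0)$ | O $(1,0)$ | E $(3,2)$ | E $(1,0)$ | Z $(-3,0)$ | O $(3,-2)$ |
| type II | O $(1,-4)$ | O $(-1,-2)$ | E $(3,2)$ | E $(1,0)$ | Z $(-1,2)$ | Z $(3,2)$ |

Call a type I star *right-handed* if it is obtained from (1) without a reflection, and *left-handed* otherwise. Its labels, with $\mu$ as a subscript, form the cycle
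$$
\mathrm Z_1,\ \mathrm O_1,\ \mathrm E_3,\ \mathrm E_1,\ \mathrm Z_{-3},\ \mathrm O_3,\tag{12}
$$
running counterclockwise for right-handed stars and clockwise for left-handed ones.

**Lemma 4.** *Suppose that three mutually adjacent stars and their nine neighbors are of type I. Then $\mu=\mu'$ at the three sites that the three hexagons share in pairs.*

*Proof.* Each face contains one bond with parallel spins, and this bond is an edge of one of the three surrounding hexagons. In (1) it lies on the central hexagon for $j=1,5$. In the other four faces it is $s_j\eta_j$, an edge of the hexagon on the counterclockwise side of the face. Any of these four faces thus reveals the handedness.

At a Z–Z junction the two parallel bonds are exchanged by a half-turn, so the two stars have equal handedness. At an O–E junction one parallel bond lies on a third hexagon, which the two stars see on opposite sides. They then have opposite handedness.

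Among the three given stars, two have equal handedness. Call them $R$ and $R'$, and assume by reflection that they are right-handed.

Suppose they meet as $\mathrm Z_1$–$\mathrm Z_{-3}$. By (12), their other Z-neighbors $S$ and $S'$ lie on the same side of $RR'$. Then $S,R,R',S'$ are four consecutive neighbors of one star, which meets $R$ at $\mathrm O_3$ and is therefore left-handed. This star would have four consecutive labels other than Z, contradicting (12). So $R$ and $R'$ meet with equal labels.

Name them so that the third star $R''$ follows $R'$ counterclockwise around $R$. Toward $R''$, the star $R$ shows the successor of the common label in (12), and $R'$ shows its predecessor. These are $(\mathrm O_1,\mathrm O_3)$ or $(\mathrm O_3,\mathrm E_1)$.

The star $R''$ is left-handed, so its label toward $R'$ precedes its label toward $R$ in (12). The only pairs with the required letters are $(\mathrm E_1,\mathrm E_3)$ and $(\mathrm E_3,\mathrm O_1)$, respectively. In both cases the subscripts match. ∎

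A type I star is determined by its handedness together with the label and the spin at one hexagon site. In a configuration without defects, Lemma 4 therefore shows that each star determines its neighbors. There are at most 24 such configurations, so they are exactly the copies of the 7-shaped phase.

### C. The two small terms

Put $M=\mu+\mu'$ and $\Xi=\xi+\xi'$. Regarding kernels as convolution operators, and using $4X=6+4S_1+2S_3+S_4$, we have
$$
\sigma_u(S_4\sigma)_u=M,\qquad4\sigma_u(X\sigma)_u=\Xi .
$$
Also, $S_4\sigma$ vanishes on hexagon centers. Hence
$$
H_{(p-3/4)X}=\frac1{64}\sum_uU_u,\qquad H_{pr}=\frac1{128}\sum_uV_u,
$$
with $U=(M-4)\Xi$ and $V=(2+M)(6-M)$.

*Bound on $U$.* We have $|\mu|\le3$, $|\gamma|\le2$ and $\xi\ge2n-6$. When $M=6$, this gives $U\le72$, and when $M=4$ we have $U=0$. For the rest, distinguish three cases.

- If neither star is rough, the table gives $U\le8$ for every $M$, and $U=0$ when both are of type I.
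- If only the unprimed star is rough, then $U\le(7-\mu')(6-2n-\xi')$ for $M\le4$. This is at most 80 for every entry of the table.
- If both are rough, then $U\le10(12-4n)_+$ for $M\le4$. This is at most 160, except for $n=-3$, where it is 240.

Sharing the last contribution equally between the two stars gives
$$
\sum_uU_u\le48N_{\rm II}+\sum_{\rm rough}(480+40w),\tag{13}
$$
where $N_{\rm II}$ counts the type II stars.

*Bound on $V$.* Write
$$
V=\omega(\mu)+\omega(\mu')+(\mu-\mu')^2,\qquad\omega(\mu)=6+4\mu-2\mu^2\le8 .
$$
The six values of $\omega$ sum to zero in a type I star, and to at most 48 in any star. At each of the six hexagon sites of a defect, $(\mu-\mu')^2\le36$.

Between two type I stars, $(\mu-\mu')^2\le16$. By Lemma 4 it vanishes unless a defect occurs among the twelve stars around the up-pointing face that contains the site. Each defect affects twelve such faces, that is, 36 sites. Therefore
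$$
\sum_uV_u\le(48+6\cdot36+36\cdot16)N_{\rm def}=840N_{\rm def}.\tag{14}
$$

### D. Proof of the theorem

Lemma 2 and Eqs. (10) and (11) give
$$
H\ge Ne_7+\sum\varepsilon-\frac\beta{64}\sum_uU_u-\frac{\alpha+\kappa}{128}\sum_uV_u .
$$
The constant is $Ne_7$ because the 7-shaped phase attains equality and makes all three sums vanish.

We have $\beta/64<5.55\times10^{-5}$ and $840(\alpha+\kappa)/128<0.0032$. By Lemma 3, (13) and (14), a type II star contributes at least
$$
0.0074-0.0027-0.0032>10^{-3}.
$$
A rough star contributes at least
$$
0.031-0.0267-0.0032+(0.003-0.0023)w>10^{-3}.
$$
This proves (2).

It remains to evaluate $e_7$. In the 7-shaped phase, the table shows that $n$ averages to $-\frac13$ and $M$ to 2. The structure-factor averages of $x$ and $p$ are thus $\frac13$ and $\frac12$, so the three points (4) carry the weights $\frac12,\frac16,\frac13$. Hence
$$
e_7=\tfrac14a(0)+\tfrac1{12}\phi(0)+\tfrac16\phi(1)-\tfrac23J_0=-0.67812\ldots-\tfrac23J_0.\qquad∎
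$$

## IV. Discussion

The 24 ground states are the six states counted in Ref. [2], each in four translated positions. For $J_0=D/2$ and $J_{NN}=3D/2$, the energy per spin is $e_7/J_{NN}=-0.6743$. The value $-0.6754$ in Ref. [2] was obtained with a cutoff on the dipolar sum.

Periodicity is not essential to the bound. Since the interaction is summable, repeating a large box periodically changes its energy by a vanishing amount per spin. No configuration, periodic or not, therefore has an energy per spin below $e_7$. Likewise, one can repeat a finite modification of the crystal with a growing period. This shows that every such modification costs at least $10^{-3}D$ per defect created.

The bound also constrains the low-temperature regime. On a torus commensurate with the crystal, with all periodic images included, the entropy is at most $N\ln2$. Hence $\langle H\rangle-Ne_7\le NT\ln2$. By (2), the equilibrium density of defects tends to zero as $T\to0$, uniformly in the system size. This does not prove long-range order at positive temperature, nor the first-order transition reported in Ref. [3].

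Finally, the minorant explains why truncation is misleading [5]. The bare ratio of third- to second-neighbor couplings is $0.65$, above the value $\frac12$ that bounds the chevrons phase. After removing a positive semidefinite kernel that costs the crystal no energy, the ratio becomes $\psi_4/\psi_3\approx0.49$. The crystal is then selected by the small coupling $\psi_9$, which distinguishes type I from type II stars.

## V. Conclusion

For all $J_0\ge-0.6D$, the 7-shaped phase is the ground state of the untruncated dipolar kagome Ising antiferromagnet. It is unique among periodic configurations up to symmetry, and it is stable against local defects. The long-range tail is controlled by a positivity property of its Fourier transform, after which only local counting is needed. Whether the defect bound can be extended to a proof of ordering at positive temperature remains open.
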